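# Analytic Picture of Sequential Heavy Vector Meson Melting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Excited quarkonia are expected to dissolve in the quark gluon plasma before the ground states do. Soft wall models reproduce this pattern, but their melting temperatures have been read from numerical spectral functions or estimated with WKB rules.

Here the pattern is derived, with controlled errors, for dilatons that grow as $(kz)^p$ with $p>1$, with or without an ultraviolet cutoff. For every sufficiently high level $n$, the $nS$ peak is present below a temperature $T_n$ and absent above it, and $T_{n+1}<T_n$. We find $T_n$ with an error that is asymptotically smaller than $T_n-T_{n+1}$. For the quadratic dilaton, $T_n\simeq 0.090\,k/\sqrt n$. The peaks survive above the top of the holographic potential barrier, and a criterion based on that top misses a number of levels that grows as $\ln^2 n$.

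For the quadratic dilaton we also obtain in closed form the low temperature width and line shape of every fixed state, including $1S$, $2S$ and $3S$.

## 1 Introduction

Since the work of Matsui and Satz [1], quarkonium suppression has served as a probe of the matter produced in heavy ion collisions. Using it as a thermometer requires the temperature at which each state melts, meaning that its peak leaves the spectral function.

The soft wall model [2] gives access to this function at strong coupling, and thermal vector mesons were studied in it in refs. [3, 4, 5]. Braga, Martin Contreras and Diles introduced an ultraviolet (UV) cutoff to describe the decay constants [6] and then placed that model in a black hole [7]. They found numerically that the $3S$, $2S$ and $1S$ states melt in this order, and estimated the six temperatures for charmonium and bottomonium. Later backgrounds fit the vacuum data much better [8, 9, 10]. Their melting temperatures are also extracted numerically, state by state.

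The closest analytic work is that of Ferreira and Vega [11]. They applied generalized Bohr–Sommerfeld rules to soft wall quasinormal modes, evaluating the phase integrals numerically, and associated dissociation with the passage of a mode over the top of the potential barrier. Two problems remain. First, this passage is a different event from the disappearance of a peak. Second, WKB widths of low states have a residual error. For the scalar ground state of ref. [11] it is about 10%, or 1% after the first correction, down to the lowest temperature tabulated.

The aim of this article is to solve both problems in the regime where the soft wall scale is large compared with the temperature. A peak disappears when the ripple produced by reflection from the barrier can no longer overcome the slope of the continuum. We calculate both effects and obtain the melting temperatures of all high levels, for a class of backgrounds containing those of refs. [2, 7, 8, 9]. We then calculate the widths of the low levels for the quadratic dilaton.

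The reduction of a barrier top to Weber's equation is classical [12] and has rigorous versions [13, 14]. Long lived modes of AdS black holes were treated by WKB methods in ref. [15]. The new results here are the melting law (4.4) and the width formula (4.9).

Section 2 describes the models in the vacuum, and section 3 gives their thermal spectral function. Section 4 contains the melting temperatures and widths, and section 5 the conclusions. The estimates used along the way are proved in three appendices.

## 2 Heavy vector mesons in the vacuum

The current $\bar q\gamma^\mu q$ is dual to a vector field with action
$$
I=-\frac1{4g_5^2}\int d^4x\,dz\,\sqrt{-g}\;e^{-\Phi(z)}F_{mn}F^{mn}
$$
in the region $z\ge z_0$ of AdS space of unit radius. We allow $z_0=0$. With $\Sigma=e^{-\Phi}/z$, the masses $m_n$ are the eigenvalues of $\partial_z(\Sigma\,\partial_zv)+m^2\Sigma v=0$ with $v(z_0)=0$.

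We assume that $\Phi$ is smooth for $z>0$ and that, for every $j\ge0$,
$$
(z\partial_z)^j\,\partial_z\Phi=O(1)\quad(z\to0),\qquad (z\partial_z)^j\big[\Phi-(kz)^p\big]=O(z^{p'})\quad(z\to\infty), \tag{2.1}
$$
where $p>1$ and $0\le p'<p$. If $z_0>0$, we also assume that the vacuum potential $\Sigma^{-1/2}\partial_z^2\Sigma^{1/2}$ has a positive value $U_0$ at $z_0$.

The model of ref. [7] has $\Phi=k^2z^2$ and $U_0=3/4z_0^2+k^4z_0^2$. The dilatons of refs. [8, 9] are a power plus a linear term and a hyperbolic tangent. They satisfy (2.1) with $p=2$ and $1<p<2$, respectively.

For the quadratic dilaton, put $u=k^2z^2$, $u_0=k^2z_0^2$ and $\mu=\omega^2/4k^2$. Let $\mathcal U(\mu,u)$ be the Tricomi function with parameters $(-\mu,0)$, which behaves as $u^\mu$ at large $u$. The masses are $m_n^2=4k^2\mu_n$, where $\mathcal U(\mu_n,u_0)=0$. Green's identity and the residue of the correlator give the norm and the decay constant:
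$$
\mathcal N_n=\int_{u_0}^\infty \frac{e^{-u}}{u}\,\mathcal U^2du=-e^{-u_0}\,\partial_\mu\mathcal U\,\partial_u\mathcal U,\qquad f_n^2=\frac{2k^2\mathcal N_n}{g_5^2\,\mu_n(\partial_\mu\mathcal U)^2}. \tag{2.2}
$$
The derivatives are taken at $(\mu_n,u_0)$. For $z_0=0$ one has $\mu_n=n$ and $\mathcal N_n=n!\,(n-1)!$.

## 3 Heavy vector mesons at finite temperature

### 3.1 Dual space and potential barrier

The plasma is represented by the AdS black hole with $f=1-z^4/z_h^4$ and temperature $T=1/\big(\pi z_h\sqrt{f(z_0)}\big)$. As in ref. [7], this geometry is used at all temperatures, and below the deconfinement transition it describes a supercooled phase. The large parameter is
$$
c=(kz_h)^p\simeq(k/\pi T)^p ,
$$
which decreases strictly with $T$. The limit $c\to\infty$ can also be read as a heavy quark limit at fixed $kz_0$.

Let $r=\int_0^zdz/f$ be the tortoise coordinate. For a meson at rest, $\psi=\sqrt\Sigma\,v$ obeys
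$$
\psi''+(\omega^2-U)\psi=0,\qquad U=W^2-W',\qquad W=\frac f2\Big(\partial_z\Phi+\frac1z\Big), \tag{3.1}
$$
where primes denote $\partial_r$. Normalize the incoming solution by $\psi\simeq e^{i\omega r}$ at the horizon. The prescription of ref. [16] and conservation of flux give the spectral function $\rho$ of ref. [7]:
$$
\sigma(\omega)\equiv 2g_5^2\,\frac{\rho(\omega)}{\omega}=\big|\psi/\sqrt\Sigma\big|^{-2}_{z=z_0}. \tag{3.2}
$$
A *peak* is a local maximum of $\sigma$ at $\omega>0$.

Put $z_1=z_0$ if $z_0>0$, and $z_1=1/k$ otherwise. Write $r_0=r(z_0)$, $r_1=r(z_1)$ and $x=z/z_h$. Throughout, $\eta$ denotes a small positive exponent. By (2.1), for $z\ge z_1$,
$$
z_h^2\,U/c^2=Y(x)^2+O(c^{-\eta}),\qquad Y=\tfrac p2\,x^{p-1}(1-x^4). \tag{3.3}
$$
This can be differentiated with respect to $\ln c$, and also with respect to $x$ away from $x=0$.

The function $Y$ has a single nondegenerate maximum $Y_*$, at $x_*^4=(p-1)/(p+3)$. For large $c$, beyond a fixed radius $Z$, the potential therefore rises to one maximum at $r=r_*$ and then decreases to zero. Near the horizon, where both terms of $U$ matter, both are decreasing.

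The barrier is characterized by
$$
\omega_*^2=U(r_*),\qquad \gamma^2=-\frac{U''(r_*)}{2\omega_*^2},\qquad \epsilon=\frac{\omega-\omega_*}{\gamma},
$$
with $\omega_*z_h\simeq Y_*c$ and $\gamma z_h\simeq4x_*$. We also need
$$
S_*=\int_{r_1}^{r_*}\!\sqrt{\omega_*^2-U}\,dr+\begin{cases}0,&z_0>0,\\ \omega_*r_1-\pi/4,&z_0=0,\end{cases} \tag{3.4}
$$
$$
D=2\omega_*\gamma\,\lim_{\delta\to0}\,\delta^2\exp\int_{r_1}^{r_*-\delta}\frac{2\gamma\,\omega_*\,dr}{\sqrt{\omega_*^2-U}} . \tag{3.5}
$$
It follows from (3.3) that $D$ is of order $c$, that $d\ln D/dc=O(1/c)$, and that
$$
\frac{dS_*}{dc}\to I_p\equiv\int_0^{x_*}\frac{\sqrt{Y_*^2-Y^2}}{1-x^4}\,dx . \tag{3.6}
$$

To identify the peaks, let $\omega_1<\omega_2<\dots$ be the frequencies for which the solution with $v(z_0)=0$ also vanishes at $r_*$. The $n$-th of these solutions has $n-1$ nodes in the well, and $\omega_n\to m_n$ as $T\to0$ by the min–max principle. A peak has *level* $n$ if $\omega_n$ is the nearest of these frequencies.

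### 3.2 Vector meson solutions in the black hole

Appendix A constructs an exact solution $\psi_+$ that crosses the well towards the horizon with no reflected component, to any prescribed order in WKB. It has the same flux as $\psi$, and $\psi_+/\sqrt\Sigma$ is positive at $z_0$. Let $\sigma_+$ be the expression (3.2) evaluated on $\psi_+$. This is the smooth continuum.

Write $\psi$ as a multiple of $\psi_+-Re^{i\Theta}\,\overline{\psi_+}$, with $0\le R<1$. Conservation of flux gives the exact relation
$$
\sigma=\sigma_+\,\frac{1-R^2}{1-2R\cos\Theta+R^2}. \tag{3.7}
$$

Fix any $K>0$. In the window $|\epsilon|\le 2K\ln c$, appendix A shows that
$$
\partial_\epsilon\ln\sigma_+=\beta\,\big(1+O(c^{-\eta})\big),\qquad \beta=\begin{cases}\gamma\,U_0/\omega_*^3,&z_0>0,\\ \gamma/\omega_*,&z_0=0,\end{cases} \tag{3.8}
$$
$$
R^{-2}=1+e^{2\pi\epsilon+O(c^{-\eta})},\qquad \Theta=2S_*+\frac\pi2+\epsilon\ln D+\arg\Gamma\big(\tfrac12-i\epsilon\big)+O(c^{-\eta}), \tag{3.9}
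$$
$$
\Theta(\omega_n)=2\pi n+\arctan e^{\pi\epsilon}+o(1). \tag{3.10}
$$
The remainders in (3.8) and (3.9) keep their form under $\partial_\epsilon$ and $\partial_c$. The slope $\beta$ is of order $c^{-\lambda}$, where
$$
\lambda=3-2/p\quad(z_0>0),\qquad\lambda=1\quad(z_0=0).
$$

For $K$ large enough, the remaining frequencies behave simply:

- For $\epsilon\ge K\ln c$, the function $\sigma$ is strictly increasing (appendix A).
- If $n$ exceeds a fixed integer and $\omega_n$ has $\epsilon\le-K\ln c$, there is a peak of level $n$ (appendix B).

Melting is therefore decided inside the window.

## 4 Melting of charmonium and bottomonium S-wave states

### 4.1 Disappearance of the peaks

Define
$$
L=\partial_\epsilon\Theta=\ln c+O(\ln\ln c),\qquad A=2RL/\beta .
$$
Differentiating (3.7) gives
$$
\frac{\partial_\epsilon\ln\sigma}{\beta}=1+O(c^{-\eta})-A\,\frac{\sin\Theta+O(1/L)}{1-2R\cos\Theta+R^2}. \tag{4.1}
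$$
The amplitude $A$ is large for $\epsilon\le0$ and decreasing in $\epsilon$ for $\epsilon\ge0$. When $A\le4$, the reflection $R$ is $O(c^{-\lambda})$ and $\epsilon$ is of order $\ln c$. Equation (4.1) then takes the more precise form
$$
\frac{\partial_\epsilon\ln\sigma}{\beta}=1-A\Big(\sin\Theta+\frac\pi L\cos\Theta\Big)+O(c^{-\eta}). \tag{4.2}
$$

Level $n$ corresponds to $|\Theta-\Theta(\omega_n)|\le\pi+o(1)$. Across this interval $\epsilon$ changes by $O(1/L)$, and $A$ changes by a factor $1+O(1/L)$. Let $A_n$ be the value of $A$ at $\Theta=2\pi n+\pi/2$. There are three situations.

- If $A_n\ge3$, the expression (4.1) is positive at $\Theta=2\pi n-\pi/4$ and negative at $\Theta=2\pi n+\pi/2$. A peak lies between these points, and by (3.10) it has level $n$.
- If $A_n\le1/2$, the expression (4.2) is positive and there is no peak of level $n$.
- If $1/2\le A_n\le3$, the expression (4.2) differs from $1-A_n\sin\Theta$ by $O(1/L)$, together with two derivatives in $\Theta$. It has a single nondegenerate minimum in the interval, with value $b_n=1-A_n+O(L^{-2})$. For $b_n<0$ there is exactly one peak, followed by one valley. For $b_n\ge0$ there is no peak.

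Now vary $c$ at fixed $\Theta$ in the third situation. Equations (3.6) and (3.9) give
$$
\frac{\partial\epsilon}{\partial c}=-\frac{2I_p+o(1)}L,\qquad \frac{\partial\ln A}{\partial c}=\frac{2\pi I_p+o(1)}L>0 .
$$
The $c$ derivatives of the other terms in (4.2) are $o(1/L)$. Hence $A_n$ increases strictly and $b_n$ decreases strictly. The third situation can be crossed in only one direction.

At a fixed large value of $c$, all sufficiently high levels lie above the window and have no peak. As $c\to\infty$, each of them ends below the window, because $\omega_n\to m_n$ while $\omega_*\to\infty$. So there is a unique $c_n$ with $b_n(c_n)=0$, and the peak exists exactly for $c>c_n$.

To locate $c_n$, let $\epsilon_c$ be the unique positive solution of
$$
\beta\,e^{\pi\epsilon_c}=2\ln(D/\epsilon_c). \tag{4.3}
$$
Stirling's formula gives $\arg\Gamma(\frac12-i\epsilon)=\epsilon-\epsilon\ln\epsilon+O(1/\epsilon)$ and $L=\ln(D/\epsilon)+O(\epsilon^{-2})$. The condition $A_n=1+O(L^{-2})$ thus means that $\epsilon=\epsilon_c+O(L^{-2})$ at the point $\Theta=2\pi n+\pi/2$. Substitution in (3.9) yields the following statement.

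**Melting law.** *For every background of section 2 there are $T_0>0$, an integer $n_0$ and temperatures $T_0>T_{n_0}>T_{n_0+1}>\dots$ with the following property. For $n\ge n_0$ and $T\le T_0$, the function $\rho/\omega$ has a peak of level $n$ if and only if $T<T_n$. As $T$ rises to $T_n$, this peak is the one of highest frequency, and it merges with the adjacent valley. The corresponding value $c=c_n$ satisfies*
$$
\frac{S_*}{\pi}+\frac{\epsilon_c}{2\pi}\Big(1+\ln\frac D{\epsilon_c}\Big)=n+O\Big(\frac1{\ln n}\Big). \tag{4.4}
$$

The strict ordering holds because the left side of (4.4) has $c$ derivative $I_p/\pi+o(1)$. This gives
$$
c_{n+1}-c_n\to\frac\pi{I_p},\qquad T_n\simeq\frac k\pi\Big(\frac{I_p}{\pi n}\Big)^{1/p}. \tag{4.5}
$$
The error in (4.4) is therefore a vanishing fraction of the distance between consecutive melting temperatures.

Level $n$ reaches the top of the barrier when $S_*=\pi n+O(1)$. Since $\pi\epsilon_c=\lambda\ln c+O(\ln\ln c)$, its peak disappears only when
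$$
\frac{S_*}\pi=n-\frac{\lambda}{2\pi^2}\ln^2n+O(\ln n\,\ln\ln n). \tag{4.6}
$$
The barrier top criterion thus has the correct leading behavior, but its error is an unbounded number of levels.

### 4.2 Melting temperatures for the quadratic dilaton

For $\Phi=k^2z^2$ the potential is
$$
z_h^2U=c^2x^2f^2+4cx^4f+f\,(3+5x^4)/4x^2 .
$$
Put $x=x_*y$, with $x_*=5^{-1/4}$, and $P=16+7y^2-2y^4-y^6$. Then $Y_*=4x_*/5$ and $Y_*^2-Y^2=x_*^2(1-y^2)^2P/25$. Expanding (3.4) gives
$$
S_*=I_2\,c+S_1+o(1)-\begin{cases}Y_*\,kz_0\sqrt c,&z_0>0,\\ \pi/4,&z_0=0,\end{cases} \tag{4.7}
$$
$$
I_2=\frac1{\sqrt5}\int_0^1\frac{(1-y^2)\sqrt P}{5-y^4}\,dy\approx0.2518,\qquad S_1=2\int_0^1\frac{(1+y^2)(4-y^4)}{(5-y^4)\sqrt P}\,dy\approx0.496 .
$$
Up to relative errors $O(c^{-\eta})$, one also has $\gamma/\omega_*=5/c$ and
$$
D=8c\,\exp\bigg[-4\int_0^1\Big(1-\frac{8\sqrt5}{(5-y^4)\sqrt P}\Big)\frac{dy}{1-y^2}\bigg]\approx3.34\,c .
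$$
The decimals follow from Simpson's rule with eight intervals. In particular,
$$
T_n\simeq0.090\,\frac{k}{\sqrt n}. \tag{4.8}
$$

The law is asymptotic in $n$, but it is instructive to extrapolate it to the first levels. For them $\omega z_0$ is at most of order one, so we use the $z_0=0$ formulas. Dropping the remainders gives $c_1\approx7.1$, $c_2\approx16.0$ and $c_3\approx25.9$.

The table shows the resulting temperatures in MeV, for $k=3.4$ GeV (bottomonium) and $k=1.2$ GeV (charmonium). It also shows the barrier top condition $S_*=(n-\frac14)\pi$ and the numerical values in appendix A of ref. [7].

| State | Eq. (4.4) | Barrier top | Ref. [7] |
|---|---|---|---|
| $\Upsilon(1S)$ | 406 | 334 | 580 |
| $\Upsilon(2S)$ | 271 | 226 | 300 |
| $\Upsilon(3S)$ | 213 | 182 | 220 |
| $J/\psi$ | 143 | 118 | 250 |
| $\psi(2S)$ | 95 | 80 | 110 |
| $\psi(3S)$ | 75 | 64 | 90 |

The second term of (4.4) moves all six values towards the numerical ones. The excited states agree within 20%, while the ground states are outside the range of the expansion. This comparison is an illustration and is not part of the derivation.

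### 4.3 Widths of the low lying states

For a fixed level, the mode lies far below the barrier at low temperature. Appendix C matches the vacuum solution to the incoming wave and establishes the second result.

**Width formula.** *Let $\Phi=k^2z^2$, and fix $z_0\ge0$ and $n\ge1$. As $T\to0$ there is a quasinormal frequency $M_n-i\Gamma_n/2$, with $M_n=m_n+O(T^4)$ and*
$$
\Gamma_n=\frac{\pi T}{\mathcal N_n}\bigg(\frac{c^5}{e^{3/2}\mu_n}\bigg)^{\mu_n/2}\exp\Big(-c+\frac{m_n}{4T}\Big)\,\big(1+o(1)\big). \tag{4.9}
$$
*For $\omega-m_n=o(T)$, the spectral function is*
$$
\frac{\rho}{\omega}=\frac{f_n^2}{8}\,\frac{\Gamma_n}{(\omega-M_n)^2+\Gamma_n^2/4}\,\big(1+o(1)\big). \tag{4.10}
$$

All states of one flavor share the factor $e^{-c}$. The ratio $\Gamma_{n+1}/\Gamma_n$ grows as $e^{(m_{n+1}-m_n)/4T}$ times a power of $1/T$. At low temperature the widths therefore increase, and the heights $f_n^2/2\Gamma_n$ decrease, in the order $1S$, $2S$, $3S$.

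The prefactor can be checked against published numbers for the scalar field, which has $\Sigma=e^{-\Phi}/z^3$. In appendix C, the additional factor $u^{1/2}$ in $v$ cancels against an additional term $1/2u$ in $F$, so only $\Sigma(z_h)$ and the norm change. The ground state has $\mu=2$ and
$$
\Gamma/k\simeq\tfrac14\,e^{-3/2}c^{7/2}e^{-c+m/4T}.
$$
For $k=1$ GeV and $T=20$ MeV this gives $\Gamma/2=1.60\times10^{-88}$ GeV. Table I of ref. [11] gives $1.64\times10^{-88}$ GeV by shooting and $1.48\times10^{-88}$ GeV from the Gamow formula.

## 5 Conclusions

The sequential melting seen numerically in ref. [7] holds for all sufficiently high levels in a broad class of soft wall models. Each peak disappears once, at the temperature given by (4.4). The leading term depends only on the infrared growth of the dilaton. The UV cutoff enters at subleading orders, through the phase $S_*$ and the slope of the continuum. For the quadratic dilaton, the low temperature width and height of every state follow from vacuum quantities through (4.9) and (4.10).

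Both results are asymptotic in $k/T$. We have not determined $n_0$, and the ground state melting temperatures, which occur at moderate $c$, still require a numerical solution. The last peaks to disappear are faint ripples. A criterion that demands a fixed ratio of peak to valley corresponds, by (3.7), to a fixed $\epsilon$, and leads to the same leading law (4.5).

A natural next step is to make the remainders explicit enough to reach the lowest excited states.

## A Reflection from the barrier

Set $k=1$ and $E=\omega^2/\omega_*^2-1$. For $\omega\ge\omega_*/2$, both $z_h$ and $c$ are bounded by powers of $\omega$. An error is *negligible* if, by expanding far enough, it can be made $O(\omega^{-N})$ for any $N$, together with any fixed number of derivatives in $\omega$ and $z_h$.

### A.1 WKB solutions

Put $Q=\omega^2-U$. The function $q^{-1/2}e^{i\int q\,dr}$ solves (3.1) if $q^2=Q+q^{1/2}(q^{-1/2})''$. This equation has a unique formal solution $q=\sqrt Q+\cdots$, which is real.

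If $|Q^{(j)}|\le C_jQ\,\ell^{-j}$ for a local length $\ell$, the series proceeds in powers of $1/\ell^2Q$. When this parameter is at most a negative power of $\omega$, truncation leaves a negligible residual. Variation of constants then gives an exact solution with negligible error. Each derivative of the resulting Volterra equation costs only a fixed power of $\omega$. We call such a solution *right moving*. By uniqueness of the series, this notion is preserved by smooth changes of variable.

By (2.1), the construction applies with $\ell$ of order $z$ for $z\ge z_1$, outside a fixed neighborhood of $x_*$, when $E\ge-c^{-1/2}$. If $E\ge c^{-1/2}$ it also applies across the top, where $\ell$ is at least of order $z_hc^{-1/4}$. The residual decays exponentially as $r\to\infty$, so the incoming solution is right moving beyond the barrier.

### A.2 The continuum

For $z_0>0$, define $\psi_+$ by the initial data of $\sqrt{\omega/q}\;e^{i\int_{r_0}^rq\,dr}$. Then
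$$
\sigma_+=\Sigma(z_0)\,\frac{q(r_0)}\omega=\Sigma(z_0)\Big[1-\frac{U(r_0)}{2\omega^2}+O(\omega^{-4})\Big].
$$
This expansion is differentiable, and $U(r_0)=U_0+O(z_h^{-4})$. The first case of (3.8) follows.

For $z_0=0$, write $U=3/4r^2+V$. For $r\le3$, the function $V$ and its derivatives with respect to $\ln r$ and $\ln z_h$ are $O(1/r)$. Cut $V$ off smoothly between $r=2$ and $r=3$, obtaining $\tilde V$.

Put $y=\omega r$ and $H=\sqrt{\pi y/2}\,H^{(1)}_1(y)$. The solution of the modified equation that equals $H$ for $r\ge3$ is $H(y)h(y)$, where
$$
h(y)=1+\int_y^\infty\Big[H(y')^2\!\int_y^{y'}\!H^{-2}\Big]\,\frac{\tilde V(y'/\omega)}{\omega^2}\,h(y')\,dy' .
$$
The bracket is $O(\min(y',1))$. Hence $h=1+O(\ln\omega/\omega)$ uniformly, and the remainder keeps this form under $\omega\partial_\omega$ and $z_h\partial_{z_h}$.

This solution is right moving near $r_1$ and solves (3.1) for $r\le2$. Its continuation as a solution of (3.1), multiplied by a constant phase, defines $\psi_+$. The limits of $H$ give $\sigma_+=\pi\omega e^{-\Phi(0)}/2|h(0)|^2$, which proves the second case of (3.8). They also give $\arg\psi_+(r_1)=\omega r_1-\pi/4+O(\ln\omega/\omega)$.

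### A.3 The top of the barrier

Let $\epsilon\ge-2K\ln c$ and $E\le c^{-1/2}$. Work on an interval $[r_-,r_+]$ around $r_*$, of fixed size in $x$. Put $\Omega=\omega_*/\gamma$, which is of order $c$, and define an increasing coordinate $s$ by
$$
\tfrac12\Omega s^2=\Big|\int_{r_*}^r\sqrt{\omega_*^2-U}\,dr\Big| .
$$
The maximum is nondegenerate, so $s$ is smooth in $x$, uniformly in $c$, and $s'(r_*)=\gamma$. The function $\chi=\sqrt{s'}\,\psi$ obeys
$$
\chi_{ss}+\big[\Omega^2(s^2+EG)+G_1\big]\chi=0 .
$$
Here $G=\gamma^2/s'^2$, so that $G(0)=1$, and $G_1$ is smooth and bounded.

We seek $\zeta(s)$ and a constant $a$ satisfying
$$
\Omega^2(\zeta^2+a)\,\zeta_s^2+\tfrac12\{\zeta,s\}=\Omega^2(s^2+EG)+G_1 ,
$$
where the braces denote the Schwarzian derivative. Expand in powers of $E$ and $\Omega^{-2}$, starting from $\zeta=s$ and $a=0$. At each order the coefficients obey $2s\,(s\zeta_j)_s+a_j=F_j(s)$, with $F_j$ known and smooth. The smooth solution is
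$$
a_j=F_j(0),\qquad s\,\zeta_j=\int_0^s\frac{F_j(\tilde s)-F_j(0)}{2\tilde s}\,d\tilde s . \tag{A.1}
$$
At first order in $E$, the source is $G$.

Truncate the series and put $\xi=\sqrt{2\Omega}\,\zeta$. Up to a negligible potential, $w=\sqrt{\zeta_s}\,\chi$ satisfies Weber's equation
$$
w_{\xi\xi}+\big(\xi^2/4+\tilde\epsilon\big)w=0,\qquad \tilde\epsilon=\Omega a/2=\epsilon+O\big((1+\epsilon^2)/c\big).
$$
For $\tilde\epsilon\ge-3K\ln c$, its propagator on the interval is bounded by a power of $c$. The omitted potential therefore changes the solutions negligibly.

We now use the asymptotics of the parabolic cylinder function $D_{i\tilde\epsilon-1/2}(\xi e^{-i\pi/4})$ ([17], §12.9). Let $w_+\simeq|\xi|^{-1/2}e^{-i(\xi^2/4+\tilde\epsilon\ln|\xi|)}$ as $\xi\to-\infty$. The solution equal to $\mathcal T_0\,\xi^{-1/2}e^{i(\xi^2/4+\tilde\epsilon\ln\xi)}$ as $\xi\to+\infty$ is $w_++\mathcal R_0\overline{w_+}$, with
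$$
\mathcal R_0=-\frac{i}{\sqrt{2\pi}}\,\Gamma\big(\tfrac12-i\tilde\epsilon\big)\,e^{-\pi\tilde\epsilon/2},\qquad \mathcal T_0=ie^{\pi\tilde\epsilon}\mathcal R_0 .
$$
Both $\psi_+$ and the image of $w_+$ are right moving at $r_-$. They differ by a positive factor and a phase $e^{i\vartheta}$. So, up to negligible terms,
$$
-Re^{i\Theta}=\mathcal R_0\,e^{2i\vartheta}. \tag{A.2}
$$

In the window, $\vartheta=\arg\psi_++\xi^2/4+\epsilon\ln|\xi|+O(c^{-\eta})$, evaluated at $r_-$. Put $\tau(r)=\int_{r_1}^r\omega_*\,dr/\sqrt{\omega_*^2-U}$. Expanding the WKB phase in $\omega-\omega_*$ and using (A.1), we find
$$
\vartheta=S_*+\epsilon\bigg[\gamma\,\tau(r_-)+\int_{s_-}^0\frac{G-1}{|s|}\,ds+\ln\big(\sqrt{2\Omega}\,|s_-|\big)\bigg]+O(c^{-\eta}).
$$
Since $G\,ds/|s|=\gamma\,d\tau$, the bracket equals $\frac12\ln D$. Together with $|\mathcal R_0|^{-2}=1+e^{2\pi\tilde\epsilon}$, this proves (3.9). The remainders are negligible terms or Taylor remainders of smooth functions, and can be differentiated.

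The normalizable solution is $\operatorname{Im}\psi_+$, and the odd Weber solution is $w_++(\mathcal R_0-\mathcal T_0)\overline{w_+}$. They are proportional when $Re^{i\Theta}(1-ie^{\pi\tilde\epsilon})=1$, that is, when $\Theta=\arctan e^{\pi\tilde\epsilon}$ modulo $2\pi$.

The point $r_*$ lies at $\xi=O(c^{-1/2}\ln c)$. The even and odd solutions with unit initial data have amplitudes at infinity in a ratio $O(\sqrt{1+|\epsilon|})$ ([17], §12.14). Moving the zero from $\xi=0$ to $r_*$ therefore changes the phase by $o(1)$.

To fix the integer, note that $\arg\psi_+$ increases with $r$, so $\omega_n$ is determined by $\arg\psi_+(r_*)=\pi n$. For large $\epsilon$, the leading WKB approximation holds up to the top and gives $\arg\psi_+(r_*)=\Theta/2-\pi/4+o(1)$. Since $\Theta$ is increasing, (3.10) follows throughout the window.

Finally, let $\epsilon\ge K\ln c$. If $E\le c^{-1/2}$, equation (A.2) bounds $Re^{i\Theta}$ and its $\omega$ derivative by $c^{C-\pi K/2}$, with $C$ independent of $K$. If $E\ge c^{-1/2}$, both are negligible by section A.1. For large $K$, the positive slope of $\sigma_+$ found in section A.2 dominates in (3.7), and $\sigma$ is increasing.

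## B Peaks below the barrier

Suppose that $\omega_n$ has $\epsilon\le-K\ln c$. By the min–max principle, $\omega_n$ is at least a fixed multiple of $m_n$, so it is large when $n$ is large. Let $r_a<r_*<r_b$ be the points beyond $Z$ where $U=\omega_n^2+z_h^{-2}$. In this appendix, $C$ denotes constants independent of $K$, and we consider only $|\omega-\omega_n|\le c^{-C}$.

Let $\phi$ be the normalizable solution with $\Sigma\,(\phi/\sqrt\Sigma)'=1$ at $z_0$. Its Wronskian with $\psi$ gives
$$
\sigma^{-1}=\lim_{r\to\infty}\big(\phi'^2+\omega^2\phi^2\big).
$$

For $z\le Z$, the solution $\phi$ is controlled by section A.2. Beyond $Z$ and outside $[r_a,r_b]$, the quantity $\mathcal E=\phi'^2+(Q+3z_h^{-2})\phi^2$ obeys
$$
\frac{|\mathcal E'|}{\mathcal E}\le\frac{|U'|}{Q+3z_h^{-2}}+\frac3{z_h}.
$$
The potential is monotone on each side of the barrier, and is integrably small beyond $r=Cz_h\ln c$. Propagation outside the barrier thus changes amplitudes by at most $c^{\pm C}$. In particular, $\sigma^{-1}$ equals $(\phi^2+\phi'^2)(r_b)$ up to such a factor.

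Define $\theta$ continuously by $\cot\theta=\phi'/\phi$ at $r_a$. Green's identity gives
$$
\partial_\omega\theta=\frac{2\omega\int_{r_0}^{r_a}\phi^2\,dr}{(\phi^2+\phi'^2)(r_a)},
$$
which lies between $c^{-C}$ and $c^C$.

Let $y_*$ and $y_b$ be the solutions that vanish at $r_*$ and $r_b$, with $y>0$ and $y^2+y'^2=1$ at $r_a$. Call their angles there $\theta_*$ and $\theta_b$. Both solutions are decreasing and convex up to their zeros, and $-c^C\le\partial_\omega\theta_{*},\,\partial_\omega\theta_b\le0$.

Just to the left of $r_*$ there is an interval of length $l$ on which $U-\omega^2\ge\kappa^2$, with $\kappa^2=K\omega_*\gamma\ln c/4$ and $\kappa l\ge K\ln c/C$. Comparison with $\cosh\kappa l$ gives
$$
|y_*'(r_*)|,\ |y_b'(r_b)|\le\varepsilon\equiv2c^{-K/C}.
$$
The Wronskians of $y_b$ with $y_*$ and with $\phi$ then yield
$$
|\theta_*-\theta_b|=O(\varepsilon),\qquad |\phi(r_b)|\ge c^{-C}\varepsilon^{-1}|\sin(\theta-\theta_b)| .
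$$

At $\omega_n$ one has $\theta=\theta_*$ modulo $\pi$. For large $K$, the function $\sin(\theta-\theta_b)$ therefore has opposite signs at $\omega_n\pm\varepsilon^{1/2}$, with modulus at least $c^{-C}\varepsilon^{1/2}$. At these two frequencies $\sigma\le c^C\varepsilon$. At some frequency between them $\phi$ is proportional to $y_b$, and there $\sigma\ge c^{-C}\varepsilon^{-2}$.

Hence $\sigma$ has a peak within $\varepsilon^{1/2}$ of $\omega_n$. The other frequencies $\omega_j$ require $\theta-\theta_*$ to change by $\pi$, so they are at least $c^{-C}$ away. The peak has level $n$.

## C Low temperature widths

For the quadratic dilaton, $f=1-u^2/c^2$ and
$$
f\,\partial_u\big(fe^{-u}\partial_uv\big)+\frac\mu u\,e^{-u}v=0 . \tag{C.1}
$$
Let $\mu$ range over a small fixed complex disc around $\mu_n$. Put $t=c-u$, $\alpha=1-\mu$ and $\nu=\omega z_h/4=\sqrt{\mu c}/2$.

The substitution $v=(e^u/f)^{1/2}w$ gives exactly $w_{tt}=(F+G)w$. Here $G=-c^2/t^2(2c-t)^2$ and $F=F_0+F_1$, with
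$$
F_0=\frac14+\frac\alpha{2t}-\frac{\nu^2}{t^2},\qquad F_1=-\frac\mu u+\frac{\nu^2}{(c+u)^2}-\frac{\alpha}{2(c+u)} .
$$

We use Olver's theorem ([18], chapter 6, theorem 11.1). Suppose that $F\neq0$ and $\operatorname{Re}\int\sqrt F\,dt$ is nondecreasing along a path. Then the solution recessive at its start is $F^{-1/4}e^{\int\sqrt F dt}(1+\delta)$, where $|\delta|$ and $|\delta_t/\sqrt F|$ are at most $e^{\mathcal V}-1$, and
$$
\mathcal V=\int\big|F^{-1/4}(F^{-1/4})_{tt}-GF^{-1/2}\big|\,|dt| .
$$

Choose a path that avoids the turning point near $t=2\nu$. It leaves the horizon along the spiral $t=|\nu|e^{-i\pi/4}e^{(1+i)\varsigma}$, with $\varsigma\le0$. It continues in a straight line to $t=c/2$, and then follows the real axis down to a large fixed value of $u$.

On the spiral, $t\sqrt F\simeq-i\nu\sqrt{1-t^2/4\nu^2}$, so $\sqrt F\,dt$ has argument close to $-\pi/4$. On the rest of the path, $F$ stays away from the negative axis and $dt$ is nearly real. The hypothesis holds, and the recessive solution is the incoming wave $w\propto t^{1/2-i\nu}$.

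The $1/t$ singularities in the integrand of $\mathcal V$ cancel. What remains is $O(\nu^{-2})$ for $|t|$ up to order $|\nu|$, then $O(|t|^{-2})$ up to $t=c/2$, and $O(u^{-3}+c^{-2})$ beyond. Hence $\mathcal V=O(c^{-1/2}+u^{-2})$.

Define the analytic function $B(\mu)=c^{-\mu/2}\,v|_{u=\sqrt c}$. For large $u\le\sqrt c$ one has $\sqrt F=\frac12-\mu/u+O(u^{-2})$, and so
$$
v/B=u^\mu\big(1+O(1/u)\big),\qquad \partial_uv/B=O(|u^\mu|). \tag{C.2}
$$
As $c\to\infty$, every limit of $v/B$ solves the vacuum equation and has this behavior. Therefore $v/B\to\mathcal U(\mu,u)$, uniformly for $\mu$ in the disc and bounded $u\ge u_0$. By Hurwitz's theorem, $v(u_0)$ has a simple zero $\hat\mu\to\mu_n$.

Apply Green's identity to $v/B$ and $\mathcal U(\mu_n,u)$ on $[u_0,\sqrt c]$. Since $f-1=-u^2/c^2$ and the boundary terms are exponentially small, it gives $\hat\mu=\mu_n+O(c^{-2})$. This is the stated mass shift.

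Next we evaluate $|B|$ for real $\mu$. Normalize $|w|^2\simeq t/\nu$ as $t\to0^+$, so that the horizon value is $|v_h|^2=e^c\,c/2\nu$. At $u=\sqrt c$,
$$
\int\sqrt F\,dt=\int\sqrt{F_0}\,dt+\int F_1\,dt+o(1).
$$
Indeed, the terms omitted from the integrand are $O(F_1^2)$ and $O\big(|F_1|\min(1,\nu^2/|t|^2)\big)$, and they integrate to $o(1)$. The two integrals are elementary, and the real part of the first starts at the turning point:
$$
\operatorname{Re}\int\sqrt{F_0}\,dt=\frac{c-u}2+\frac\alpha2\ln\frac c\nu-\frac{\pi\nu}2+\frac\mu4+o(1),
$$
$$
\operatorname{Re}\int F_1\,dt=-\mu\ln\frac cu+\frac\mu8-\frac\alpha2\ln2+o(1).
$$
Using $F^{-1/2}\to2$ and $c/2\nu=\sqrt{c/\mu}$, we obtain
$$
|v_h/B|^2=\tfrac12\,c^{2\mu}\,(c/\mu)^{\mu/2}\,e^{\pi\nu-3\mu/4}\,\big(1+o(1)\big). \tag{C.3}
$$

Let $j(\mu)=fe^{-u}\operatorname{Im}(\bar v\,\partial_uv)/|B|^2$, evaluated at $u=\sqrt c$. Multiplying (C.1) by $\bar v/f$ at $\mu=\hat\mu$ and integrating gives
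$$
-\operatorname{Im}\hat\mu\;\big(\mathcal N_n+o(1)\big)=j(\hat\mu).
$$
By (C.2) and Cauchy's estimate, $j(\hat\mu)=j(\operatorname{Re}\hat\mu)+o(|\operatorname{Im}\hat\mu|)$. For real $\mu$ the flux is conserved, and its horizon value is $j=e^{-c}\sqrt{\mu/c}\,|v_h/B|^2$. Since $\omega=2k\sqrt\mu$,
$$
\Gamma_n=\frac{2e^{-c}}{z_h\,\mathcal N_n}\,|v_h/B|^2\,\big(1+o(1)\big). \tag{C.4}
$$
Here $\mu$ may be replaced by $\mu_n$, because the shift is $O(c^{-2})$. Then $\pi\nu=m_n/4T+o(1)$, and (C.3) gives (4.9).

Finally, $\sigma=\Sigma(z_h)\,|v_h/v(u_0)|^2$, and near $\mu_n$ one has $v(u_0)/B=(\mu-\hat\mu)\big(\partial_\mu\mathcal U+o(1)\big)$. For $\omega-m_n=o(T)$, the expression (C.3) is constant up to a factor $1+o(1)$. Combining these facts with (C.4) and (2.2) gives (4.10).
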